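\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NH}{N^{1,H}_0(\Omega)}

\title[Hardy inequalities and global higher integrability]{Hardy inequalities and global higher integrability for double phase problems on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

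\begin{document}

\begin{abstract}
We prove that Hardy inequalities alone imply higher integrability of the gradient, up to the boundary, for double phase quasiminimizers on a doubling metric measure space with a Poincar\'e inequality. No density condition on the complement is needed, and the $p$-Hardy inequality may be cut off at the scale at which the phase changes. In terms of capacities, a $q$-fat complement has to be $p$-fat only on balls in the $p$-phase, provided that some negative power of the coefficient is integrable on its positivity set. In the Euclidean case this proviso is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a weak $(1,p)$-Poincar\'e inequality, and let $\Omega\subset X$ be bounded and open. We consider quasiminimizers $u$, with boundary values $w$, of
\begin{equation}\label{J}
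\int_\Omega H(x,g_u)\dm,\qquad H(x,t)=t^p+a(x)t^q,\qquad 1<p<q,
\end{equation}
where $a\ge0$ and $g_u$ is the minimal $p$-weak upper gradient of $u$. The question is for which sets $\Omega$ the assumption $H(\cdot,g_w)\in L^\sigma(\Omega)$, $\sigma>1$, implies that $H(\cdot,g_u)\in L^{1+\varepsilon}(\Omega)$ for some $\varepsilon>0$.

Kinnunen, Nastasi and Pacchiano Camacho \cite[Theorem 4.4]{KNP} proved this when $X\setminus\Omega$ satisfies a measure density condition. Their coefficient is $\alpha$-H\"older continuous with respect to a quasi-distance and $q/p\le1+\alpha/Q$, where $Q=\log_2C_D$ and $C_D$ is the doubling constant. For generalized Orlicz growth in $\R^n$ under measure density, see \cite{Ka}. For $p$-growth, the measure density condition of \cite{Gr} was relaxed to uniform $p$-fatness by Kilpel\"ainen and Koskela \cite{KK}; see \cite{MZ,NP} for metric spaces and \cite{BrBr} for recent work. The weakest boundary condition that we know of for \eqref{J} is due to B\"auerlein, Ricc\`o and Sch\"atzler \cite{BRS}. They work in $\R^n$ with $q/p<1+\alpha/n$, and assume that the complement is uniformly $q$-fat and, in a fixed neighbourhood of $\partial\Omega\cap\{a=0\}$, uniformly $p$-fat. They ask for the optimal condition and remark that theirs is probably not optimal.

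Our main result, Theorem \ref{main}, replaces these conditions by the two inequalities
\[
\int_\Omega\Bigl(\frac{|f|}{d_\Omega+\rho}\Bigr)^p\dm\le C_H\int_\Omega g_f^p\dm,
\qquad
\int_\Omega\Bigl(\frac{|f|}{d_\Omega}\Bigr)^q\dm\le C_H\int_\Omega g_f^q\dm .
\]
Here $d_\Omega$ is the distance to the complement, and $\rho\ge0$ is any $1$-Lipschitz function such that $a$ is essentially constant at the scale $\rho$ and $a^{-\delta}$ is integrable on $\{\rho>0\}$ for some $\delta>0$. The theorem covers the settings of both \cite{KNP} and \cite{BRS}, see Remark \ref{compare}, and goes further in three directions.

First, $\rho=0$ is always allowed, so that the usual $p$- and $q$-Hardy inequalities suffice. They hold in many sets whose complement is not even $q$-fat, see Remark \ref{notfat}. This appears to be new already for the $p$-energy in $\R^n$, $p<n$, see Theorem \ref{rhozero}. For $p=n$ the Hardy inequality is equivalent to fatness \cite{Le1}.

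Second, if $a^{-\delta}$ is integrable on $\{a>0\}$, then a $q$-fat complement has to be $p$-fat only on the balls $B_r(z)$ with $a(z)\le r^\alpha$, see Corollary \ref{phase}. For $a(x)=|x|^\alpha$ this amounts to $p$-fatness at a single point. Theorem \ref{sharp} shows that, in $\R^n$ with $p\le n$, this boundary condition is sufficient if and only if $a$ has the stated integrability property locally. For instance, it is not sufficient for the smooth coefficient $e^{-1/|x|}$. We do not claim that the Hardy inequalities are necessary for an individual set.

Third, the endpoint $q/p=1+\alpha/Q$ is included, with an exponent $\varepsilon$ that does not depend on the size of $u$ or $w$. Every $\alpha>0$ is allowed, in the one-sided sense of \cite{BCDM}. For bounded boundary values we also reach the range $q\le p+\alpha$, known from the Euclidean interior theory \cite{CM1,CM2}; in this range $\varepsilon$ depends on $\|w\|_\infty$. The Muckenhoupt-type coefficients treated in the interior in \cite{ADKO} are not considered here.

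Without fatness there is no boundary Poincar\'e inequality on balls, and the usual route through reverse H\"older inequalities is not available. Instead we compare $u-w$ with Lipschitz barriers, such as $td_\Omega$, and apply a Hardy inequality to the part above the barrier. The gradient is then estimated by Lipschitz truncation. The use of Lipschitz truncation to improve integrability goes back to Lewis \cite{Le2}; see \cite{KoZ} for Hardy inequalities and \cite{Kai,Sch} for recent applications. For linear operators, Davies \cite{Da} derived boundary decay of the energy from a Hardy inequality.

\section{Preliminaries}

We use the Newtonian spaces $N^{1,p}$ as in \cite{BB}. The space $X$ is complete, $0<\mu(2B)\le C_D\mu(B)<\infty$ for all open balls $B$, and a weak $(1,p)$-Poincar\'e inequality holds with constant $C_{PI}$ and dilation $\lambda$. Then $X$ is proper and quasiconvex. By the theorem of Keith and Zhong \cite{KZ}, after increasing $\lambda$, there are $s\in(1,p)$ and $C_s$ such that
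\begin{equation}\label{PI}
\frac1{r\mu(B)}\int_B|f-f_B|\dm\le C_s\Bigl(\frac1{\mu(\lambda B)}\int_{\lambda B}g_f^s\dm\Bigr)^{1/s}
\end{equation}
for all balls $B=B_r$ and $f\in N^{1,p}_{\loc}(X)$, where $f_B$ is the mean value. We fix this $s$.

We often use locality: if $f_1-f_2$ is constant on a measurable set, then $g_{f_1}=g_{f_2}$ a.e.\ on that set \cite[Corollary 2.21]{BB}. For Lipschitz $f$, the function $g_f$ agrees a.e.\ with the pointwise Lipschitz constant \cite{Ch}, and so it is also the minimal $q$-weak upper gradient.

The set $\Omega$ is nonempty, bounded and open, and $\mu(X\setminus\Omega)>0$. We write $d_\Omega=\dist(\cdot,X\setminus\Omega)$, and $\Lip_c(\Omega)$ for the Lipschitz functions on $X$ with compact support in $\Omega$. Level sets such as $\{f>t\}$ are understood as subsets of $\Omega$. Let $\beta=(q-p)/p$. The coefficient $a:\Omega\to[0,\infty)$ is measurable, and there are $L\ge1$ and $\Lambda_1,\Lambda_2\ge0$ such that
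\begin{equation}\label{A}
a(x)\le La(y)+\omega(B),\qquad \omega(B)=\Lambda_1\mu(B)^\beta+\Lambda_2r^{q-p},
\end{equation}
for every ball $B=B_r$ and all $x,y\in B\cap\Omega$. In particular, $a$ is bounded. \emph{If $\Lambda_2>0$, we always assume that the boundary function $w$ is bounded.} If $\Lambda_2=0$, all terms containing $\Lambda_2$ are omitted.

\begin{remark}\label{coeff}
In \cite{KNP} it is assumed that $|a(x)-a(y)|\le[a]_\alpha\delta_\mu(x,y)^\alpha$ and $\beta\le\alpha/Q$, where
\[
\delta_\mu(x,y)^Q=\mu(B_{d(x,y)}(x))+\mu(B_{d(x,y)}(y)).
\]
Since $\delta_\mu$ is bounded on $\Omega\times\Omega$ and $\delta_\mu(x,y)^Q\le C\mu(B)$ for $x,y\in B$, this gives \eqref{A} with $\Lambda_2=0$. Suppose instead that, for some $\alpha>0$,
\begin{equation}\label{Z}
a(x)\le L\bigl(a(y)+d(x,y)^\alpha\bigr)\quad\text{for all }x,y.
\end{equation}
If $q\le p+\alpha$, then \eqref{A} holds with $\Lambda_1=0$. If $q/p\le1+\alpha/Q$, it holds with $\Lambda_2=0$, because doubling gives $d(x,y)^Q\le C(\Omega)\mu(B)$ for $x,y\in B\cap\Omega$.
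\end{remark}

Our condition on the boundary is the following.

\begin{definition}\label{hardy}
A $1$-Lipschitz function $\rho:X\to[0,\infty)$ is an \emph{admissible scale}, with exponent $\delta>0$, if
\begin{equation}\label{adm}
a(y)\le2La(z)\ \text{ for all }x\in\Omega\text{ and }y,z\in\Omega\cap B_{\rho(x)}(x),
\quad\text{and}\quad
\int_{\{\rho>0\}}a^{-\delta}\dm<\infty .
\end{equation}
We write $D=d_\Omega+\rho$. The set $\Omega$ satisfies the \emph{Hardy condition at the scale $\rho$} if there is $C_H$ such that
\begin{align}
\int_\Omega(|f|/D)^p\dm&\le C_H\int_\Omega g_f^p\dm
&&\text{for all }f\in\Lip_c(\Omega),\label{Hp}\\
\int_\Omega(|f|/d_\Omega)^q\dm&\le C_H\int_\Omega g_f^q\dm
&&\text{for all }f\in\Lip_c(\Omega)\text{ vanishing on }\{a=0\}.\label{Hq}
\end{align}
\end{definition}

Next we specify the boundary values. We say that $f_i\to f$ \emph{in energy} if
\[
\|f_i-f\|_{L^p(\Omega)}+\int_\Omega H(x,g_{f_i-f})\dm\to0 .
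\]
Let $\NH$ consist of the functions in $N^{1,p}(X)$ which vanish a.e.\ outside $\Omega$ and are limits in energy of functions in $\Lip_c(\Omega)$. This vector space is closed under convergence in energy. It contains every Lipschitz function $f$ vanishing outside $\Omega$, since
\[
T_\kappa f=(f-\kappa)_+-(-f-\kappa)_+
\]
belongs to $\Lip_c(\Omega)$ and tends to $f$ in energy as $\kappa\downarrow0$.

If $f_i\to f$ in energy, $f\in\NH$, and $\varphi\in N^{1,p}_{\loc}(\Omega)$ has $H(\cdot,g_\varphi)\in L^1(\Omega)$, then
\begin{equation}\label{lattice}
(f_i-\varphi)_+\to(f-\varphi)_+\quad\text{in energy}.
\end{equation}
Indeed, by locality the minimal upper gradient of the difference is at most $g_{f_i-f}+g_{f-\varphi}|\chi_{\{f_i>\varphi\}}-\chi_{\{f>\varphi\}}|$. Since $g_{f-\varphi}=0$ a.e.\ on $\{f=\varphi\}$, dominated convergence applies.

\begin{definition}\label{qm}
Let $w\in N^{1,p}_{\loc}(\Omega)$ with $H(\cdot,g_w)\in L^1(\Omega)$. We call $u$ a \emph{quasiminimizer with boundary values $w$} if $u-w\in\NH$ and, for some $K\ge1$,
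\[
\int_{\supp f}H(x,g_u)\dm\le K\int_{\supp f}H(x,g_{u+f})\dm
\quad\text{for all }f\in\Lip_c(\Omega).
\]
\end{definition}

We write $v=u-w$, extended by zero, and
\[
\data=(C_D,C_{PI},\lambda,p,q,K,L,C_H,\Lambda_2\|w\|_\infty^{q-p}).
\]
Note that $\Lambda_1$ is not part of the data. The following energy estimate takes the place of a Caccioppoli inequality.

\begin{lemma}\label{comparison}
Let $u$ be a quasiminimizer with boundary values $w$. Then
\begin{equation}\label{test}
\int_{\{f\ne0\}}H(x,g_u)\dm\le K\int_{\{f\ne0\}}H(x,g_{u+f})\dm
\quad\text{for all }f\in\NH.
\end{equation}
If $\varphi$ is $\tau$-Lipschitz on $X$ and $\varphi\ge0$ on $X\setminus\Omega$, then $(\pm v-\varphi)_+\in\NH$ and
\begin{equation}\label{comp}
\int_{\{\pm v>\varphi\}}H(x,g_v)\dm
\le C(K,q)\Bigl(\int_{\{\pm v>\varphi\}}H(x,\tau)\dm+\int_{\{g_w>\tau\}}H(x,g_w)\dm\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
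Let $f_i\in\Lip_c(\Omega)$ tend to $f$ in energy and a.e. The set $E_i=\{|f_i|\ge\kappa\}$ contains the support of $T_\kappa f_i$. We test with $T_\kappa f_i$. By locality and $K\ge1$, the resulting inequality also holds with the integrals taken over $E_i$, where $g_{u+T_\kappa f_i}=g_{u+f_i}$ a.e. Thus
\[
\int_{E_i}H(x,g_u)\dm\le K\int_{E_i}H(x,g_{u+f_i})\dm .
\]
Moreover, $H(\cdot,g_{u+f_i})\to H(\cdot,g_{u+f})$ in $L^1(\Omega)$. Letting $i\to\infty$, and then $\kappa\downarrow0$ through values with $\mu(\{|f|=\kappa\})=0$, gives \eqref{test}.

If $v_i\in\Lip_c(\Omega)$ tend to $v$ in energy, then $(v_i-\varphi)_+$ is Lipschitz and vanishes outside $\Omega$. Hence $(v-\varphi)_+\in\NH$ by \eqref{lattice}. For $f=-(v-\varphi)_+$ we have $u+f=w+\varphi$ on $\{v>\varphi\}$, so that
\[
\int_{\{v>\varphi\}}H(x,g_u)\dm\le K\int_{\{v>\varphi\}}H(x,g_w+\tau)\dm .
\]
As $g_v\le g_u+g_w$, this proves \eqref{comp} for $v$. For $-v$, consider $-u$ and $-w$.
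\end{proof}

\section{Double phase Hardy inequalities}

We begin with a maximal function estimate. For $f\in N^{1,p}(X)$ let
\[
f^\sharp(x)=\sup_{B_r\ni x}\frac1{r\mu(B_r)}\int_{B_r}|f-f_{B_r}|\dm .
\]
The usual telescoping argument, see \cite{HK}, shows that at Lebesgue points
\begin{equation}\label{tele}
|f(x)-f_{B_r(x)}|\le Crf^\sharp(x),\qquad
|f(x)-f(y)|\le Cd(x,y)\bigl(f^\sharp(x)+f^\sharp(y)\bigr).
\end{equation}
Put $C_0=2C_s$. By \eqref{tele} and McShane's extension, there is $C_1=C_1(C_D,C_s)\ge2$ such that for each $t>0$ there exists a $C_1t$-Lipschitz function $f^t$ on $X$ with
\begin{equation}\label{trunc}
f^t=f\quad\text{a.e.\ on }\{f^\sharp\le C_0t\}.
\end{equation}
We also set
\[
\Theta(f)=1+\Lambda_1\|g_f\|_p^{q-p}+\Lambda_2\|f\|_\infty^{q-p}.
\]
The next lemma is a variant of the maximal function estimates known in the Euclidean double phase theory, compare \cite{CM1,ADKO}.

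\begin{lemma}\label{maximal}
Let $f\in N^{1,p}(X)$ vanish a.e.\ outside $\Omega$, with $\Theta(f)<\infty$. For $t>0$ put
\[
J(t)=\int_{\{g_f>t\}}H(x,t)(g_f/t)^s\dm,\qquad P(t)=\min\{J(t),\|g_f\|_p^p\}.
\]
Then, with $C=C(C_D,C_{PI},\lambda,p,q,L)$,
\begin{align}
\int_{\{f^\sharp>C_0t\}}H(x,t)\dm&\le C\bigl(1+\Lambda_1P(t)^\beta+\Lambda_2\|f\|_\infty^{q-p}\bigr)J(t),\label{weak}\\
\int_\Omega H(x,f^\sharp)\dm&\le C\Theta(f)\int_\Omega H(x,g_f)\dm.\label{strong}
\end{align}
\end{lemma}

\begin{proof}
The set $\{f^\sharp>C_0t\}$ is covered by the balls $B=B_r$ for which the left-hand side of \eqref{PI} exceeds $C_0t$. These balls meet $\Omega$ and satisfy $C_0tr\mu(B)\le2\|f\|_1$, so their radii are bounded. For such a ball the mean of $g_f^s$ over $\lambda B$ exceeds $2t^s$. Since $g_f=0$ a.e.\ outside $\Omega$, it follows that
\begin{equation}\label{ball}
\mu(\lambda B)\le\int_{\lambda B\cap\{g_f>t\}}(g_f/t)^s\dm .
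\end{equation}
In particular, $t^p\mu(\lambda B)\le P(t)$. We also have $C_0tr\le2\|f\|_\infty$. Let $\Theta_t$ denote the bracket in \eqref{weak}. Then $\omega(5\lambda B)t^{q-p}\le C\Theta_t$, and \eqref{A} gives
\[
H(x,t)\le C\Theta_tH(y,t)\quad\text{for }x,y\in5\lambda B\cap\Omega .
\]
Together with \eqref{ball} and doubling, this yields
\[
\int_{5\lambda B\cap\Omega}H(x,t)\dm\le C\Theta_t\int_{\lambda B\cap\{g_f>t\}}H(x,t)(g_f/t)^s\dm .
\]
The $5r$-covering lemma, applied to the balls $\lambda B$, proves \eqref{weak}. Since $\Theta_t\le\Theta(f)$ and $s<p$, integration of \eqref{weak} against $\dd t/t$ gives \eqref{strong}.
\end{proof}

As a consequence we obtain a criterion for zero boundary values.

\begin{lemma}\label{density}
Let $f$ be as in Lemma \ref{maximal}, with $H(\cdot,g_f)\in L^1(\Omega)$. If $H(\cdot,|f|/d_\Omega)\in L^1(\Omega)$, then $f\in\NH$. The last hypothesis is automatic if there is $\gamma<1$ such that
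\begin{equation}\label{md}
\mu(B_r(z)\cap\Omega)\le\gamma\mu(B_r(z))\quad\text{for all }z\in X\setminus\Omega\text{ and }r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\max\{f^\sharp/C_0,|f|/d_\Omega\}$. By \eqref{strong}, $H(\cdot,Y)\in L^1(\Omega)$. The function $h_t=\max\{-td_\Omega,\min\{f^t,td_\Omega\}\}$ is $C_1t$-Lipschitz, vanishes outside $\Omega$, and equals $f$ a.e.\ on $\{Y\le t\}$. On $\{Y>t\}$ we have $|f-h_t|\le2Yd_\Omega$ and $g_{f-h_t}\le g_f+C_1Y$. Hence $h_t\to f$ in energy as $t\to\infty$.

Under \eqref{md}, $f$ vanishes on a fixed portion of $B=B_{2d_\Omega(x)}(x)$ for each $x\in\Omega$. Thus $|f_B|\le Cd_\Omega(x)f^\sharp(x)$. By \eqref{tele} we get $|f|/d_\Omega\le Cf^\sharp$ a.e., and \eqref{strong} applies.
\end{proof}

Now we combine the two homogeneous inequalities of Definition \ref{hardy} into a double phase inequality.

\begin{lemma}\label{dphardy}
Let $\Omega$ satisfy the Hardy condition at an admissible scale $\rho$. If $f\in\NH$ and $\Theta(f)<\infty$, then
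\[
\int_\Omega\Bigl(\Bigl(\frac{|f|}{D}\Bigr)^p+a\Bigl(\frac{|f|}{d_\Omega}\Bigr)^q\Bigr)\dm
\le C\Theta(f)\int_\Omega H(x,g_f)\dm,
\]
where $C=C(C_D,C_{PI},\lambda,p,q,L,C_H)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $f\in\Lip_c(\Omega)$; when $\Lambda_2>0$ we truncate the approximating functions at $\pm\|f\|_\infty$. The first term is controlled by \eqref{Hp}. For the second one, define
\[
R(x)=\sup\{r\ge0:a(y)\le2La(z)\text{ for all }y,z\in\Omega\cap B_r(x)\}.
\]
If $R$ is infinite at some point, then either $a=0$ or $a$ is comparable to a positive constant on $\Omega$, and the claim follows from \eqref{Hq}. Otherwise $R$ is $1$-Lipschitz, and $\rho\le R$ on $\Omega$. Put $r(x)=d_\Omega(x)+R(x)$.

Cover the set $\{a>0,\ d_\Omega<R\}$ by balls $B_j=B_{R_j/4}(x_j)$ centred in this set, where $R_j=R(x_j)$ and the balls $\frac15B_j$ are disjoint. On $2B_j$ we have $R_j/2\le R\le 3R_j/2$, so the balls $2B_j$ have bounded overlap. On $2B_j\cap\Omega$ we also have $r\le3R_j$, and $a$ is comparable to $a(x_j)>0$. Let $\eta_j$ be a $4/R_j$-Lipschitz cutoff which equals one on $B_j$ and zero outside $2B_j$. We apply \eqref{Hq} to $\eta_jf$, multiply by $a(x_j)$ and sum over $j$. Outside the covered set either $a=0$ or $r\le2d_\Omega$. Therefore
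\begin{equation}\label{localize}
\int_\Omega a(|f|/d_\Omega)^q\dm\le C\int_\Omega ag_f^q\dm+C\int_\Omega a(|f|/r)^q\dm .
\end{equation}

Fix $x\in\Omega$ and let $B=B_{r(x)}(x)$. Since $r(x)>R(x)$, there are $y,z\in B\cap\Omega$ with $2La(z)<a(y)\le La(z)+\omega(B)$. Hence $La(z)<\omega(B)$, and so $a(x)\le2\omega(B)$. Let $h=\chi_\Omega|f|/D$ and $m(x)=|f|_B/r(x)$. As $D\le3r(x)$ on $B\cap\Omega$, we have
\[
m(x)\le3\mathcal Mh(x),\qquad m(x)\le3\mu(B)^{-1/p}\|h\|_p,\qquad m(x)\le\|f\|_\infty/r(x),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The last two bounds and \eqref{Hp} give $a(x)m(x)^{q-p}\le C\Theta(f)$. By \eqref{tele}, $|f|/r\le Cf^\sharp+m$, and thus
\[
a(|f|/r)^q\le Ca(f^\sharp)^q+C\Theta(f)(\mathcal Mh)^p .
\]
We insert this into \eqref{localize} and use \eqref{strong}, the $L^p$-boundedness of $\mathcal M$ and \eqref{Hp}.
\end{proof}

Finally, we give a capacitary criterion for the Hardy condition. Fix $c_0>0$. We say that the complement is \emph{$m$-fat at $(z,r)$} if
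\[
\int_Xg_f^m\dm\ge c_0r^{-m}\mu(B_r(z))
\]
for every Lipschitz $f$ with $f\ge1$ on $\overline{B_r(z)}\setminus\Omega$ and $f=0$ outside $B_{2r}(z)$. For $r<\frac18\diam X$ and a suitable $c_0$, this holds for $m=p,q$ whenever the complement occupies a fixed portion of the measure of $B_r(z)$, see \cite[Proposition 6.16]{BB}. The proof below adapts an argument of Wannebo \cite{Wa}, see also \cite[Section 5]{KLT}.

\begin{lemma}\label{fat}
Let $\rho\ge0$ be $1$-Lipschitz and let $c_1,r_0>0$. Suppose that, for all $z\in\partial\Omega$ and $0<r\le r_0$, the complement is $q$-fat at $(z,r)$, and that it is $p$-fat at $(z,r)$ if in addition $r\ge c_1\rho(z)$. Then \eqref{Hp} and \eqref{Hq} hold.
\end{lemma}

\begin{proof}
We prove \eqref{Hp}. The same proof, with $q$ and $0$ in place of $p$ and $\rho$, gives \eqref{Hq}. Let $f\in\Lip_c(\Omega)$. If the complement is $p$-fat at $(z,r)$, then Maz'ya's inequality
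\begin{equation}\label{mazya}
\int_{B_r(z)}|f|^p\dm\le Cr^p\int_{B_{4\lambda r}(z)}g_f^p\dm
\end{equation}
holds. To see this, let $c=|f|_{B_{2r}(z)}$, which we may assume to be positive, and test the fatness with $\eta(1-|f|/c)$, where $\eta$ is a $1/r$-Lipschitz cutoff. The $(p,p)$-Poincar\'e inequality bounds $c^p\mu(B_r(z))$ by the right-hand side of \eqref{mazya}, and another application of it gives \eqref{mazya}.

Let $x\in\Omega$ and $D(x)<r$. By quasiconvexity there is $z\in\partial\Omega$ with $d(x,z)\le Cr$, and then $\rho(z)\le Cr$. For a large constant $C'$ we have $B_r(x)\subset B_{C'r}(z)$ and $C'r\ge c_1\rho(z)$. If $C'r\le r_0$, we apply \eqref{mazya} on $B_{C'r}(z)$ and sum over a maximal $r$-separated set of such points $x$. This gives
\begin{equation}\label{layer}
\int_{\{D<r\}}|f|^p\dm\le Cr^p\int_{\{D<Ar\}}g_f^p\dm
\end{equation}
for some $A\ge1$. We enlarge $A$ so that $D<Ar_0/C'$ on $\Omega$. Then \eqref{layer} holds for all $r>0$, since the Poincar\'e inequality and $\mu(X\setminus\Omega)>0$ imply $\|f\|_p\le C(\Omega)\|g_f\|_p$.

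Multiplying \eqref{layer} by $r^{-p-\kappa-1}$, $0<\kappa<1$, and integrating, we get
\[
\int_\Omega|f|^pD^{-p-\kappa}\dm\le\frac C\kappa\int_\Omega g_f^pD^{-\kappa}\dm .
\]
With $fD^{\kappa/p}$ in place of $f$, this gives
\[
\int_\Omega(|f|/D)^p\dm\le\frac C\kappa\int_\Omega g_f^p\dm+C\kappa^{p-1}\int_\Omega(|f|/D)^p\dm .
\]
For small $\kappa$ the last term is absorbed.
\end{proof}

\section{Global higher integrability results}

The gain in integrability comes from the following lemma. Part (i) is a form of the real variable lemma behind Gehring's theorem \cite{Ge}. Part (ii) shows that a superlinear error term does not affect the exponent.

\begin{lemma}\label{iter}
Let $\Psi(x,t)$ be either $H(x,t)$ or $a(x)t^q$, and let $Y:\Omega\to[0,\infty)$ be measurable. Put
\[
F(t)=\int_{\{Y>t\}}\Psi(x,Y)\dm,\qquad J(t)=\int_{\{Y>t\}}\Psi(x,t)(Y/t)^s\dm,
\]
and assume that $F(0)\le M<\infty$. Let $A\ge1$ and $\varepsilon_0(A)=\min\{1,(p-s)/(2A^2)\}$.
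\begin{enumerate}
\item[(i)] If $e\ge0$ is measurable and $F(At)\le AJ(t)+e(t)$ for $t>T\ge0$, then for $0<\varepsilon\le\varepsilon_0(A)$ we have
\[
\int_\Omega\Psi(x,Y)Y^\varepsilon\dm\le2A\Bigl(T^\varepsilon F(0)+\varepsilon\int_T^\infty t^{\varepsilon-1}e(t)\,\dd t\Bigr).
\]
\item[(ii)] If $\gamma>0$ and $F(At)\le AJ(t)+MJ(t)^{q/p}+Mt^{-\gamma}$ for $t\ge1$, then $F(t)\le M't^{-\varepsilon}$ for $t>0$, where $\varepsilon=\min\{\varepsilon_0(A+1),\gamma/2\}$ and $M'=M'(A,M,p,q,s,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<Y$ we have $\Psi(x,t)(Y/t)^s\le(t/Y)^{p-s}\Psi(x,Y)$. In particular, $J\le F$. For $k>T$ let $S_k=\int_\Omega\Psi(x,Y)\min\{Y,k\}^\varepsilon\dm$, which is finite. By Fubini's theorem,
\[
\varepsilon\int_T^kt^{\varepsilon-1}F(At)\,\dd t\ge\frac{S_k}A-T^\varepsilon F(0),
\qquad
A\varepsilon\int_0^kt^{\varepsilon-1}J(t)\,\dd t\le\frac{A\varepsilon}{p-s}S_k\le\frac{S_k}{2A}.
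\]
Absorbing and letting $k\to\infty$ proves (i).

For (ii), first apply (i) with $T=1$ and $A+M^{q/p}$ in place of $A$. This gives $F(t)\le M''t^{-\varepsilon'}$, where $M''$ and $\varepsilon'>0$ depend only on $A,M,p,q,s,\gamma$. Hence there is $T\ge1$, depending on the same quantities, such that $MJ(t)^\beta\le1$ for $t>T$. Now apply (i) again, with this $T$ and with $A+1$ in place of $A$.
\end{proof}

In the next two lemmas, $\Omega$ satisfies the Hardy condition at an admissible scale $\rho$, and $u$ is a quasiminimizer with boundary values $w$. We use the notation
\[
V=\frac{|v|}{d_\Omega},\qquad W=\frac{|v|}{D},\qquad G(t)=\int_{\{g_w>t\}}H(x,g_w)\dm .
\]
We first note that
\begin{equation}\label{maxp}
\|v\|_\infty\le2\|w\|_\infty\quad\text{if }\Lambda_2>0.
\end{equation}
Indeed, let $k=\|w\|_\infty$ and let $v_i\in\Lip_c(\Omega)$ tend to $v$ in energy. The functions $(v_i-(k-w))_+$ are bounded, have finite energy and are compactly supported in $\Omega$. By Lemma \ref{density} and \eqref{lattice}, their limit $(u-k)_+$ belongs to $\NH$. Using $f=-(u-k)_+$ in \eqref{test} gives $g_f=0$, and hence $f=0$. In the same way $u\ge-k$.

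\begin{lemma}\label{barrier}
Let $\varphi\ge0$ be $\tau$-Lipschitz on $X$, where $\tau\ge0$. Put
\[
E=\{|v|>\varphi\},\qquad\psi=(|v|-\varphi)_+,\qquad I=\int_EH(x,\tau)\dm+G(\tau).
\]
Then, with $C=C(\data)$, we have $\|g_\psi\|_p^p\le CI$ and
\[
\int_E\Bigl(H(x,g_v)+\Bigl(\frac\psi D\Bigr)^p+a\Bigl(\frac\psi{d_\Omega}\Bigr)^q\Bigr)\dm
\le C\bigl(1+\Lambda_1\|g_\psi\|_p^{q-p}\bigr)I\le CI+C\Lambda_1I^{q/p}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{comparison}, $\psi=(v-\varphi)_++(-v-\varphi)_+\in\NH$ and $\int_EH(x,g_v)\dm\le CI$. Since $g_\psi\le(g_v+\tau)\chi_E$, also $\int_\Omega H(x,g_\psi)\dm\le CI$. It remains to apply Lemma \ref{dphardy} to $\psi$ and to use \eqref{maxp}.
\end{proof}

The second lemma reduces the gradient estimate to an estimate of the energy on $\{V>t\}$.

\begin{lemma}\label{gradient}
Let $J$ and $P$ be as in Lemma \ref{maximal} with $f=v$. For every $t>0$,
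\[
\int_{\{g_v>C_1t\}}H(x,g_v)\dm\le C\bigl(1+\Lambda_1P(t)^\beta\bigr)J(t)+CG(t)+\int_{\{V>t\}}H(x,g_v)\dm,
\]
where $C=C(\data)$.
\end{lemma}

\begin{proof}
Let $v^t$ be as in \eqref{trunc}. The functions $\varphi_\pm=\max\{\pm v^t,-2td_\Omega\}$ are $C_1t$-Lipschitz and nonnegative outside $\Omega$. By locality, $v\ne v^t$ a.e.\ on $\{g_v>C_1t\}$. On $\{V\le t\}$ we have $\pm v>-2td_\Omega$. Hence, up to null sets,
\[
\{g_v>C_1t,\ V\le t\}\subset\{v>\varphi_+\}\cup\{-v>\varphi_-\}\subset\{v\ne v^t\}\subset\{v^\sharp>C_0t\}.
\]
The claim follows from \eqref{comp}, \eqref{weak} and \eqref{maxp}.
\end{proof}

We first treat the usual Hardy inequalities. In this case the same integrand appears on both sides of the estimate.

\begin{theorem}\label{rhozero}
Assume \eqref{A}, and assume that \eqref{Hp} and \eqref{Hq} hold with $\rho=0$. Let $u$ be a quasiminimizer with boundary values $w$. Then there are $\varepsilon_1>0$ and $C$, depending only on the data and on $\Lambda_1\|g_{u-w}\|_p^{q-p}$, such that
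\[
\int_\Omega H(x,g_u)g_u^\varepsilon\dm\le C\int_\Omega H(x,g_w)g_w^\varepsilon\dm
\quad\text{for }0<\varepsilon\le\varepsilon_1 .
\]
In particular, for quasiminimizers of the $p$-energy the $p$-Hardy inequality alone implies $\|g_u\|_{L^{p+\varepsilon}(\Omega)}\le C\|g_w\|_{L^{p+\varepsilon}(\Omega)}$, with $\varepsilon_1$ and $C$ independent of $u$ and $w$.
\end{theorem}

\begin{proof}
By Lemma \ref{dphardy}, $H(\cdot,V)\in L^1(\Omega)$. We use Lemma \ref{barrier} with $\varphi=td_\Omega$. Here $E=\{V>t\}$, and $\psi\ge|v|/2$ on $\{V>2t\}$. By \eqref{Hp} and Fatou's lemma, $\|g_\psi\|_p\le\|g_v\|_p+\|V\|_p\le C\|g_v\|_p$. Thus
\begin{equation}\label{level0}
\int_{\{V>t\}}H(x,g_v)\dm+\int_{\{V>2t\}}H(x,V)\dm\le C\int_{\{V>t\}}H(x,t)\dm+CG(t)
\end{equation}
for all $t>0$. Lemma \ref{iter}(i), with $Y=V$ and $T=0$, gives
\[
\int_\Omega H(x,V)V^\varepsilon\dm\le C\varepsilon\int_0^\infty t^{\varepsilon-1}G(t)\,\dd t=C\int_\Omega H(x,g_w)g_w^\varepsilon\dm .
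\]
Integrating \eqref{level0} against $\varepsilon t^{\varepsilon-1}\dd t$, we get the same bound for $\int_\Omega H(x,g_v)V^\varepsilon\dm$. Lemma \ref{gradient} and Lemma \ref{iter}(i), now with $Y=g_v$, give the same bound for $\int_\Omega H(x,g_v)g_v^\varepsilon\dm$. This proves the estimate, since $g_u\le g_v+g_w$. If $a=0$, we may take $\Lambda_1=\Lambda_2=0$, and \eqref{Hq} is void.
\end{proof}

We now come to the main result. When $\rho\ne0$, the function $V^p$ need not be integrable, and the barrier $td_\Omega$ has to be modified where the level $t$ is still in the $p$-phase.

\begin{theorem}\label{main}
Assume \eqref{A}, and let $\Omega$ satisfy the Hardy condition at an admissible scale $\rho$ with exponent $\delta$. Let $u$ be a quasiminimizer with boundary values $w$, where $H(\cdot,g_w)\in L^\sigma(\Omega)$ for some $\sigma>1$, and $w$ is bounded if $\Lambda_2>0$. Put
\[
N=\Bigl(\int_\Omega H(x,g_w)^\sigma\dm\Bigr)^{1/\sigma}+\Bigl(\int_{\{\rho>0\}}a^{-\delta}\dm\Bigr)^{1/(\beta\delta)}.
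\]
Then there is $\varepsilon=\varepsilon(\data,\sigma,\delta)>0$ such that
\[
\Bigl(\int_\Omega H(x,g_u)^{1+\varepsilon}\dm\Bigr)^{1/(1+\varepsilon)}\le CN .
\]
The constant $C$ depends only on the data, $\sigma$, $\delta$, $\mu(\Omega)$ and an upper bound for $(\Lambda_1+\|a\|_\infty)N^\beta$.
\end{theorem}

\begin{proof}
If $N=0$, then $g_w=0$, and \eqref{comp} with $\varphi=0$ gives $g_u=0$. Otherwise we divide $u$ and $w$ by $N^{1/p}$ and multiply $a$, $\Lambda_1$ and $\Lambda_2$ by $N^\beta$. This divides all energy densities by $N$ and preserves the data. So we may assume that $N=1$. Then
\[
G(t)\le t^{-\gamma_0},\qquad\gamma_0=p(\sigma-1).
\]
In the rest of the proof, $C$ depends only on the data, and the exponents $\gamma_0\ge\gamma_1\ge\dots\ge\gamma_4>0$ depend only on the data, $\sigma$ and $\delta$. The letter $M$ denotes constants which may depend on all quantities listed in the theorem. We always take $t\ge1$. Lemma \ref{barrier} with $\varphi=0$ and $\tau=0$ gives
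\[
\int_\Omega\bigl(H(x,g_v)+H(x,W)+aV^q\bigr)\dm\le M ,
\]
which provides the bound for $F(0)$ in each application of Lemma \ref{iter}.

\emph{Step 1: scales above $\rho$.}
We use Lemma \ref{barrier} with the $2t$-Lipschitz function $\varphi=tD$. Then $E=\{W>t\}$, and $\psi\ge|v|/2$ on $\{W>2t\}$. In the notation of Lemma \ref{iter}, with $\Psi=H$ and $Y=W$, we have $I\le CJ(t)+t^{-\gamma_0}$. Since $d_\Omega\le D$, it follows that
\[
F(2t)\le CJ(t)+MJ(t)^{q/p}+Mt^{-\gamma_0}.
\]
By Lemma \ref{iter}(ii),
\begin{equation}\label{step1}
\int_{\{W>\tau\}}H(x,W)\dm\le M\tau^{-\gamma_1}\quad\text{for all }\tau>0 .
\end{equation}

\emph{Step 2: an exceptional set with small energy.}
Let
\[
Z_t=\{d_\Omega<\rho,\ a<t^{p-q}\},\qquad
U_t=\bigcup_{y\in Z_t}B_{\rho(y)/4}(y),\qquad
U_t^*=\bigcup_{y\in Z_t}B_{\rho(y)/2}(y).
\]
We claim that
\begin{equation}\label{step2}
\int_{\Omega\cap U_t}\bigl(H(x,g_v)+aV^q\bigr)\dm\le Mt^{-\gamma_2}.
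\end{equation}
We may assume that $Z_t\ne\emptyset$. On $\Omega\cap U_t^*$ we have $\rho>0$ and, by \eqref{adm}, $a<2Lt^{p-q}$. Chebyshev's inequality gives $\mu(\Omega\cap U_t^*)\le Mt^{-\delta(q-p)}$. Put
\[
\tau=t^\theta,\qquad\theta=\min\{1,\delta(q-p)/(2p)\}.
\]
As $\tau\le t$, we have $H(x,\tau)\le(1+2L)\tau^p$ on $\Omega\cap U_t^*$, and so
\begin{equation}\label{small}
\int_{\Omega\cap U_t^*}H(x,\tau)\dm\le Mt^{-\delta(q-p)/2}.
\end{equation}

We use Lemma \ref{barrier} with $\varphi=12\tau\dist(\cdot,U_t)$. If $x\in\Omega\setminus U_t^*$ and $y\in Z_t$, then $\rho(y)\le2d(x,y)$. Hence
\[
\dist(x,B_{\rho(y)/4}(y))\ge\tfrac12d(x,y)
\quad\text{and}\quad
D(x)\le2\rho(y)+2d(x,y)\le6d(x,y).
\]
Thus $\varphi\ge\tau D$ on $\Omega\setminus U_t^*$, which means that $E\subset U_t^*\cup\{W>\tau\}$. By \eqref{step1} and \eqref{small}, $I\le Mt^{-\gamma_2}$ with $\gamma_2=\min\{\theta\gamma_1,\delta(q-p)/2\}$. On $\Omega\cap U_t$ we have $\psi=|v|$, and on $(\Omega\cap U_t)\setminus E$ both $v$ and $g_v$ vanish a.e. This proves \eqref{step2}.

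\emph{Step 3: scales below $\rho$.}
Let
\[
\rho_t(x)=\sup_{y\in Z_t}\bigl(\rho(y)-4d(x,y)\bigr)_+,
\]
with $\rho_t=0$ if $Z_t$ is empty. This function is $4$-Lipschitz, vanishes outside $U_t$, and satisfies $\rho_t\ge\rho$ on $Z_t$. We use Lemma \ref{barrier} with the $5t$-Lipschitz function $\varphi=t(d_\Omega+\rho_t)$.

Let $x\in E$, so that in particular $V(x)>t$. If $x\in Z_t$, then $W(x)>t$. If $d_\Omega(x)\ge\rho(x)$, then $W(x)>t/2$. In the remaining case $a(x)\ge t^{p-q}$, and then $H(x,t)\le2a(x)t^q$. Let now $F$ and $J$ be as in Lemma \ref{iter} with $\Psi(x,t)=a(x)t^q$ and $Y=V$. By \eqref{step1},
\[
I\le C\int_{\{V>t\}}at^q\dm+C\int_{\{W>t/2\}}H(x,W)\dm+t^{-\gamma_0}\le CJ(t)+Mt^{-\gamma_1}.
\]
Outside $U_t$, the set $E$ agrees with $\{V>t\}$, and $\psi\ge|v|/2$ where $V>2t$. Using Lemma \ref{barrier} outside $U_t$ and \eqref{step2} in $U_t$, we obtain
\[
\int_{\{V>t\}}H(x,g_v)\dm+F(2t)\le CJ(t)+MJ(t)^{q/p}+Mt^{-\gamma_2}.
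\]
Lemma \ref{iter}(ii) gives $J(t)\le F(t)\le Mt^{-\gamma_3}$. Inserting this into the last inequality, we get
\begin{equation}\label{step3}
\int_{\{V>t\}}H(x,g_v)\dm\le Mt^{-\gamma_3}.
\end{equation}

\emph{Step 4: the gradient.}
Finally, let $\Psi=H$ and $Y=g_v$. Lemma \ref{gradient}, the bound $P\le J$ and \eqref{step3} give
\[
F(C_1t)\le CJ(t)+MJ(t)^{q/p}+Mt^{-\gamma_3}.
\]
By Lemma \ref{iter}(ii), $F(t)\le Mt^{-\gamma_4}$, and hence $\int_\Omega H(x,g_v)g_v^{\gamma_4/2}\dm\le M$. For $\varepsilon=\min\{\gamma_4/(2q),\sigma-1\}$ we have $H(x,g_v)^\varepsilon\le M(1+g_v^{\gamma_4/2})$. Since $g_u\le g_v+g_w$, we conclude that $\int_\Omega H(x,g_u)^{1+\varepsilon}\dm\le M$.
\end{proof}

Suppose that $a$ is defined on $X$ and satisfies \eqref{Z} there. We say that the complement of $\Omega$ is \emph{fat according to the phase} if there are $c_0,r_0>0$ with the following property: for all $z\in\partial\Omega$ and $0<r\le r_0$, it is $q$-fat at $(z,r)$, and it is $p$-fat at $(z,r)$ whenever $a(z)\le r^\alpha$.

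\begin{corollary}\label{phase}
Let $a$ satisfy \eqref{Z} on $X$, and let $u$ be a quasiminimizer with boundary values $w$, where $H(\cdot,g_w)\in L^\sigma(\Omega)$ for some $\sigma>1$. Assume either that $q/p\le1+\alpha/Q$, or that $q\le p+\alpha$ and $w$ is bounded. If the complement of $\Omega$ is fat according to the phase and $\int_{\{a>0\}}a^{-\delta}\dm<\infty$ for some $\delta>0$, then $H(\cdot,g_u)\in L^{1+\varepsilon}(\Omega)$ for some $\varepsilon>0$.
\end{corollary}

\begin{proof}
By Remark \ref{coeff}, \eqref{A} holds. The function $b(x)=\inf_{y\in X}(a(y)^{1/\alpha}+d(x,y))$ is $1$-Lipschitz, and \eqref{Z} gives
\begin{equation}\label{b}
b^\alpha\le a\le2Lb^\alpha .
\end{equation}
Hence $a$ is comparable to $a(x)$ on $B_{b(x)/2}(x)$, and $\rho=b/2$ is admissible after increasing the constant in \eqref{A}. By \eqref{b}, there is $c_1$ such that $r\ge c_1\rho(z)$ implies $a(z)\le r^\alpha$. Now apply Lemma \ref{fat} and Theorem \ref{main}.
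\end{proof}

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 4.4]{KNP} imply those of Theorem \ref{main} with $\rho=0$ and $\Lambda_2=0$. Indeed, \eqref{A} holds by Remark \ref{coeff}, and the measure density condition \eqref{md} gives the Hardy condition by Lemma \ref{fat}. The functions considered there have $p$-weak upper gradients in $L^p$, so they lie in $N^{1,p}_{\loc}$ by the Poincar\'e inequality, and $u-w\in\NH$ by Lemma \ref{density}. In \cite{KNP}, both $\varepsilon$ and $C$ depend on $[a]_\alpha$ and $\|g_{u-w}\|_p$, as they do in Theorem \ref{rhozero}. In Theorem \ref{main} the exponent depends on neither, while $C$ depends on $N$ and $\|a\|_\infty$.

In the setting of \cite{BRS}, there is $k>0$ such that $a\ge2k$ at all boundary points where $p$-fatness is not assumed. Take
\[
\rho(x)=\min\bigl\{r_*,\dist(x,\{y\in\R^n:a(y)\le k\})\bigr\},
\]
where $r_*>0$ is so small that $[a]_\alpha(2r_*)^\alpha\le k$. This scale is admissible, and it equals $r_*$ at those boundary points. Hence Lemma \ref{fat} applies with $c_1=1$ and a small $r_0<r_*$.
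\end{remark}

\begin{remark}\label{notfat}
Let $p<q<n$ and $x_j=2^{-j}e_1\in\R^n$, and let $\Omega$ be the unit ball with the origin and the closed balls $\overline{B_{4^{-j}}(x_j)}$, $j\ge6$, removed. Let $m\in\{p,q\}$. At the radius $2^{-j-3}$, the relative $m$-capacity of the complement near $x_j$ is of order $2^{-j(n-m)}$. So the complement is not uniformly $m$-fat.

However, the $m$-Hardy inequality holds. Outside the balls $B_{2^{-j-3}}(x_j)$ we have $d_\Omega\ge c\min\{|x|,1-|x|\}$, and the classical Hardy inequalities for a point and for a ball apply. Inside these balls we use the scale invariant $m$-Hardy inequality for the exterior of a ball, after multiplying by cutoffs supported in the disjoint balls $B_{2^{-j-2}}(x_j)$. The resulting errors add up to at most $C\int|f|^m|x|^{-m}\,\dd x\le C\int|\nabla f|^m\,\dd x$. Thus Theorems \ref{rhozero} and \ref{main} apply to $\Omega$.
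\end{remark}

\section{Sharpness of the condition on the coefficient}

Let $X=\R^n$ with the Lebesgue measure. If $p>n$, every nonempty closed set is uniformly $p$-fat, and Theorem \ref{main} applies with $\rho=0$ to every bounded open set. For $p\le n$, the integrability condition in Corollary \ref{phase} is exactly what is needed.

\begin{theorem}\label{sharp}
Let $1<p\le n$ and $p<q\le p+\alpha$, and let $a:\R^n\to[0,\infty)$ be measurable and satisfy \eqref{Z}. The following are equivalent.
\begin{enumerate}
\item[(i)] For every ball $B$ there is $\delta>0$ such that $a^{-\delta}$ is integrable on $\{x\in B:a(x)>0\}$.
\item[(ii)] If $\Omega$ is a bounded open set whose complement is fat according to the phase, then every quasiminimizer $u$ with Lipschitz boundary values satisfies $H(\cdot,|\nabla u|)\in L^{1+\varepsilon}(\Omega)$ for some $\varepsilon>0$.
\end{enumerate}
If \textup{(i)} fails, there are such a set $\Omega$ and a minimizer $u$ with Lipschitz boundary values for which $|\nabla u|\notin L^{p+\varepsilon}(\Omega)$ for every $\varepsilon>0$.
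\end{theorem}

\begin{proof}
By Corollary \ref{phase}, (i) implies (ii). Assume that (i) fails in a ball $B$.

\emph{Step 1: a set of critical dimension.}
Fix a compact set $S\subset\overline{B_{1/4}(0)}$ and a probability measure $\nu$ on $S$ with $\nu(B_r(z))\approx r^{n-p}$ for $z\in S$ and $0<r\le4$. We may take a point if $p=n$, and a self-similar Cantor set otherwise. Let $d_S=\dist(\cdot,S)$. Summation over dyadic annuli gives $\int|x-y|^{1-n}\,\dd\nu(y)\le Cd_S(x)^{1-p}$. Since $|f(y)|\le C\int|\nabla f(x)||x-y|^{1-n}\,\dd x$, it follows that
\begin{equation}\label{trace}
\int|f|\,\dd\nu\le C\int_{\R^n}|\nabla f|\,d_S^{1-p}\,\dd x\quad\text{for }f\in\Lip_c(\R^n).
\end{equation}
For $z\in S$ and $0<t\le2r\le4$, the set $S(t)=\{x\in B_{2r}(z):d_S(x)<t\}$ is covered by $C(r/t)^{n-p}$ balls of radius $2t$. Thus $|S(t)|\le Ct^pr^{n-p}$. With $m'=m/(m-1)$, this implies
\begin{align}
\Bigl(\int_{S(t)}d_S^{(1-p)m'}\,\dd x\Bigr)^{1/m'}&\le C(m)\,t^{1-p/m}r^{(n-p)/m'},&&m>p,\label{near}\\
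\int_{\{x\in B_1(0):\,d_S(x)\ge t\}}d_S^{-p}\,\dd x&\le C\bigl(1+\log(1/t)\bigr),&&0<t\le1.\label{far}
\end{align}
Suppose that $f\ge1$ on $S\cap\overline{B_r(z)}$ and $f=0$ outside $B_{2r}(z)$. By \eqref{trace}, H\"older's inequality and \eqref{near} with $m=q$ and $t=2r$, we get $\int|\nabla f|^q\,\dd x\ge cr^{n-q}$. In other words, $S$ is $q$-fat at each of its points for all $r\le2$.

\emph{Step 2: the open set.}
Let $b$ be as in \eqref{b}. By the $5r$-covering lemma, there are balls $B_j=B_{\ell_j}(x_j)$, with $x_j\in B$ and $\ell_j=b(x_j)/20>0$, such that the balls $2B_j$ are disjoint and the balls $10B_j$ cover $\{x\in B:a(x)>0\}$. On $10B_j$ the coefficient is comparable to $a_j=a(x_j)$. Since (i) fails,
\begin{equation}\label{diverge}
\sum_j\ell_j^na_j^{-\delta}=\infty\quad\text{for every }\delta>0 .
\end{equation}
As $\sum_j\ell_j^n<\infty$, this remains true if we keep only the indices with $a_j\le a_*$, where $0<a_*\le16^{p-q}$ will be chosen later. The constants below do not depend on $a_*$. Put
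\[
S_j=x_j+\ell_jS,\qquad\Omega=\bigcup_j(B_j\setminus S_j),\qquad\Gamma=\R^n\setminus\bigcup_jB_j .
\]

We claim that $|\Gamma\cap B_r(z)|\ge cr^n$ for all $z\in\Gamma$ and $r>0$. If $B_{r/2}(z)$ meets a ball $B_j$ with $\ell_j\ge r/8$, then $B_r(z)$ contains a ball of radius $r/16$ lying in $2B_j\setminus B_j\subset\Gamma$. Otherwise, $2B_j\subset B_r(z)$ for every $B_j$ that meets $B_{r/2}(z)$. The corresponding annuli $2B_j\setminus B_j$ then show that $|\Gamma\cap B_r(z)|\ge|B_{r/2}(z)\setminus\Gamma|$, and the claim follows again.

Every $z\in\partial\Omega$ lies in $\Gamma$ or in some $S_j$. By the claim, the complement is $p$- and $q$-fat at $(z,r)$ if $z\in\Gamma$, and also if $z\in S_j$ and $r\ge2\ell_j$. If $z\in S_j$ and $r<2\ell_j$, it is $q$-fat at $(z,r)$ by Step 1, and $a(z)\ge b(z)^\alpha\ge(19\ell_j)^\alpha>r^\alpha$. Hence the complement is fat according to the phase.

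\emph{Step 3: the minimizer.}
Let $\eta(x)=\min\{1,2(1-|x|)_+\}$ and $w(x)=\sum_j\ell_j\eta((x-x_j)/\ell_j)$. This function is $2$-Lipschitz. By the direct method, \eqref{J} has a minimizer $u$ in $w+\NH$. Put $u_j(y)=u(x_j+\ell_jy)/\ell_j$ for $y\in B_1(0)$.

Let $t=a_j^{1/(q-p)}\le1/16$ and
\[
\zeta=\min\Bigl\{1,\frac{\log_+(1/(4d_S))}{\log(1/(4t))}\Bigr\}.
\]
This Lipschitz function equals one near $S$ and vanishes outside $B_{1/2}(0)$. Since $B_j\setminus S_j$ is a union of components of $\Omega$, replacing $u$ on $B_j$ by $\ell_j\zeta((x-x_j)/\ell_j)$ gives a competitor in $w+\NH$. The gradient of $\zeta$ vanishes where $d_S<t$, and elsewhere $|\nabla\zeta|\le C/(d_S\log(1/t))$. In particular, $a_j|\nabla\zeta|^{q-p}\le C$. Minimality and \eqref{far} yield
\begin{equation}\label{upper}
\int_{B_1(0)}|\nabla u_j|^p\,\dd y\le C\int_{B_1(0)}|\nabla\zeta|^p\,\dd y\le C\bigl(\log(1/a_j)\bigr)^{1-p}.
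\end{equation}

Since $a\ge ca_j>0$ on $B_j$, the gradient $\nabla u_j$ is a limit in $L^q$ of gradients of Lipschitz functions which equal one on $S$ and vanish outside $B_1(0)$. By \eqref{trace} and \eqref{near}, we have
\[
1\le C\int_{B_1(0)}|\nabla u_j|\,d_S^{1-p}\,\dd y .
\]
Let $\kappa,\varepsilon>0$, and split this integral at $d_S=a_j^\kappa$. H\"older's inequality, \eqref{far}, \eqref{upper} and \eqref{near} with $m=p+\varepsilon$ give
\[
1\le C\Bigl(\frac{1+\kappa\log(1/a_j)}{\log(1/a_j)}\Bigr)^{1-1/p}
+C(\varepsilon)\,a_j^{\kappa\varepsilon/(p+\varepsilon)}\|\nabla u_j\|_{L^{p+\varepsilon}(B_1(0))}.
\]
We fix $\kappa$ and $a_*$, independently of $\varepsilon$, so small that the first term is at most $1/2$. Then \eqref{diverge} implies
\[
\int_\Omega|\nabla u|^{p+\varepsilon}\,\dd x
=\sum_j\ell_j^n\int_{B_1(0)}|\nabla u_j|^{p+\varepsilon}\,\dd y
\ge c(\varepsilon)\sum_j\ell_j^na_j^{-\kappa\varepsilon}=\infty
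\]
for every $\varepsilon>0$.
\end{proof}

\begin{remark}
For $a(x)=|x|^\alpha$, condition (i) holds. The construction in Step 2, with $B=B_1(0)$, still produces a set whose complement is fat according to the phase, and Corollary \ref{phase} applies to it. The sets $S_j$ have zero $p$-capacity and accumulate at the origin. Thus the complement is not uniformly $p$-fat in any neighbourhood of the zero of $a$, as would be required in \cite{BRS}.
\end{remark}

\end{document}
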